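\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[breaklinks]{hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\Diff}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\lf}{\mathfrak l}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\rf}{\mathfrak r}
\newcommand{\Norm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
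\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title[Beyond the Kohnen--Ono bound]{Relative class numbers of CM extensions: beyond the Kohnen--Ono bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a totally real field. Kohnen and Ono for $F=\QQ$, and Ho\`ang in general, obtained lower bounds of order $\sqrt X/\log X$ for the number of CM quadratic extensions $K/F$ with discriminant norm below $X$ and with $v_p(h^-(K/F))$ bounded. We improve this order to $\sqrt X\log\log\log X/\log X$. The bound holds for every large $X$, allows local conditions, and has constants independent of the odd prime $p$. We also replace Ho\`ang's witness sum by a single Eisenstein coefficient. The proof takes the trace of a product of two forms of weight $3/2$, and produces the fields in pairs.
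\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. According to Cohen and Lenstra \cite{CL}, a positive proportion of imaginary quadratic fields should have class number prime to $p$. For $p=3$ this is a theorem of Davenport and Heilbronn \cite{DH}. For arbitrary $p>3$, Kohnen and Ono \cite{KO} showed that $\gg_p\sqrt X/\log X$ fundamental discriminants $-X<D<0$ satisfy $p\nmid h(D)$. They compare the operators $U_\ell$ and $V_\ell$ on $\theta^3$, and obtain from each suitable prime $\ell$ one field ramified at $\ell$ with $|D|\ll\ell^2$. Beckwith \cite{Be}, building on Wiles \cite{Wi}, reached the same order with local conditions. Bella\"iche, Green and Soundararajan \cite{BGS} proved that a nonzero form of half-integral weight modulo $p$ has $\gg\sqrt X/\log\log X$ nonzero coefficients up to $X$, but their indices need not define distinct fields.

Over a totally real field $F$ of degree $g$, one studies $h^-(K/F)=h(K)/h(F)$ for CM quadratic extensions $K/F$. Naito \cite{Na} found infinitely many $K$ with $p\nmid h^-(K/F)$ for all $p$ outside an explicit finite set. Takai \cite{Ta} obtained $\gg X^{1/(2g)}/\log X$ such fields for $F/\QQ$ Galois and $p$ large; see also \cite{BH}. Ho\`ang \cite{Ho} recently reached $\sqrt X/\log X$ over every totally real field of degree at least two, counting fields with $v_p(h^-(K/F))\le v_p(w)$ for a witness sum $w$ of Eisenstein coefficients. We show that this order can always be exceeded.

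\medskip
\noindent\textbf{Main result.}

Fix $F$, of degree $g\ge1$, an Eisenstein series $\mathcal E$ and a local condition $(\nf,R)$ as in \S\ref{ss:eis}. Let $a(\eta)$, for $\eta\in\Ob_+\cap R$, be the coefficients of $\mathcal E$, and put $K_\eta=F(\sqrt{-\eta})$. Let $N_{p,t}(X)$ be the number of distinct fields $K=K_\eta$ with $\eta\in\Ob_+\cap R$, $\Norm D(K/F)<X$ and $v_p(h^-(K/F))\le t$. Put
\[
t_p=\min\{v_p(a(\eta)):\ \eta\in\Ob_+\cap R,\ K_\eta/F\text{ ramifies at a finite prime not dividing }2p\}.
\]

\begin{maintheorem}
Suppose that $a(\eta)\ne0$ for some $\eta\in\Ob_+\cap R$. Then $0\le t_p<\infty$ for every odd prime $p$, and there are $C>0$ and $X_0$, depending only on $F$, $\mathcal E$ and $(\nf,R)$, such that
\[
N_{p,t_p}(X)\ge C\,\frac{\sqrt X}{\log X}\,\log\log\log X
\qquad\text{for every odd prime $p$ and every $X\ge X_0$.}
\]
\end{maintheorem}

The hypothesis is equivalent to condition (W) of \cite{Ho}, by \cite[Lemma~5.1]{Ho}. Every witness $w$ satisfies $t_p\le v_p(w)$, since \cite[\S5.2]{Ho} produces a coefficient of valuation at most $v_p(w)$ whose field ramifies outside $2p$. Our theorem therefore strengthens the count in the Main Theorem of \cite{Ho} in every case. The coefficients cannot give a smaller valuation bound, because those of valuation below $t_p$ belong to finitely many fields.

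\begin{corollary}\label{cor:Q}
There are absolute constants $C>0$ and $X_0$ such that, for every odd prime $p$ and every $X\ge X_0$, at least $C\sqrt X\log\log\log X/\log X$ fundamental discriminants $-X<D<0$ satisfy $p\nmid h(D)$.
\end{corollary}

In higher degree, one field is enough to start the count.

\begin{corollary}\label{cor:one}
Let $g\ge2$, let $p$ be an odd prime, and let $K_0/F$ be a CM quadratic extension ramified at a finite prime not dividing $2p$. Let $\Sigma$ be a finite set of primes of $F$. For all large $X$ there are $\gg\sqrt X\log\log\log X/\log X$ CM quadratic extensions $K/F$ with $\Norm D(K/F)<X$, with the same completions as $K_0$ at $\Sigma$, and with $v_p(h^-(K/F))\le v_p(h^-(K_0/F))$.
\end{corollary}

We describe the method. To gain on \cite{KO}, one can ask for fields ramified at both a large prime $\lf$ and a small prime $\qf$. The difficulty is that a single field may be ramified at all the small primes at once. We overcome it by producing pairs of indices $\xi,\xi'$ of bounded trace, with denominators $\lf\qf$ and $\lf\qf'$, whose sum is integral at $\lf$. This congruence is so restrictive that a pair of fields can serve only boundedly many pairs $(\qf,\qf')$. To produce the indices, we take the trace of a product of two forms. If they did not exist, the first coefficients of this trace would be explicit functions of quadratic symbols at $\lf$. Comparing four primes $\lf$ whose symbols differ in a controlled way then contradicts modularity.

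The comparison requires $\lf$ to be equidistributed with respect to the quadratic symbols of all small primes. This confines $\Norm\qf$ to a power of $\log X$, and is the reason for the triple logarithm. We do not improve the exponent $1/2$, and the bound remains far from the predicted positive proportion.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:modp} collects three facts about reduction modulo $p$. Section~\ref{sec:S} gives the trace identity. Section~\ref{sec:links} produces the pairs of indices and bounds their multiplicity. Section~\ref{sec:main} proves the Main Theorem, and Section~\ref{sec:app} gives the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Ob$, $\Diff$ and $D_F$ be the ring of integers, different and discriminant of $F$, and let $\Ob_+$ be the set of totally positive integers. Put
\[
e(x)=\exp(2\pi i\Tr x),\qquad q^\xi=\exp\Bigl(\pi i\sum_{j=1}^g\xi_jz_j\Bigr),\qquad\theta=\sum_{x\in\Ob}q^{x^2}.
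\]
Thus our index $\eta$ is the index $\eta/2$ of \cite{Ho}. For an ideal $\cf\subseteq4\Ob$ and $M\in\Ob_+$, put
\[
\Gamma[\cf,M]=\Bigl\{\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(F):a,d\in\Ob,\ b\in2M\Diff^{-1},\ c\in2^{-1}\cf\Diff\Bigr\}.
\]
The group $\Gamma[4,1]$ acts in weight $k/2$ by $(\phi|\gamma)(z)=\phi(\gamma z)(\theta(z)/\theta(\gamma z))^k$. When $4\mid k$ this is the usual action in even weight. Let $\MM_k(\cf,M)$ be the space of holomorphic modular forms of weight $k/2$ fixed by $\Gamma[\cf,M]$. Their exponents are totally nonnegative elements of $M^{-1}\Ob$.

Let $\Gamma(N)\subseteq\SL_2(\Ob)$ be the principal congruence subgroup, where $N$ is always a positive multiple of $4D_F$. It lies in $\Gamma[\cf,M]$ if $D_F\Norm(M\cf)\mid N$. A \emph{form of level $N$} is a holomorphic modular form fixed by $\Gamma(N)$. We write $\tau(\beta)=\begin{psmallmatrix}1&\beta\\0&1\end{psmallmatrix}$; it multiplies $q^\xi$ by $e(\xi\beta/2)$.

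\subsection{The Eisenstein series and local conditions}\label{ss:eis}
For $g\ge2$, let $\mathcal E$ be one of the series $\mathbf E,\mathbf G\in\MM_3(4,1)$ of Shimura and Su, as in \cite[Lemmas~2.2 and~2.3]{Ho}. For $g=1$, take $\mathcal E=\mathbf E=\theta^3/12$; the facts below are then classical. The coefficient at $\eta\in\Ob_+$ is
\begin{equation}\label{eq:coef}
a(\eta)=b_{\mathcal E}(\eta)\,\frac{2^gh^-(K/F)}{Q_Kw_K},\qquad K=K_\eta.
\end{equation}
Here $Q_K\in\{1,2\}$, $w_K$ is the number of roots of unity in $K$, and $b_{\mathcal E}(\eta)$ is an integer given by a product of local factors. At a prime $\lf\nmid2$ of norm $\ell$, the factor is
\begin{equation}\label{eq:local}
\sum_{j=0}^n\ell^j-\chi_K(\lf)\sum_{j=0}^{n-1}\ell^j,\qquad n=\lfloor\ord_\lf(\eta)/2\rfloor.
\end{equation}
By \cite[Lemma~2.8]{Ho}, the $a(\eta)$ have a common denominator, and
\begin{equation}\label{eq:val}
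0\le v_p(h^-(K_\eta/F))\le v_p(a(\eta))
\end{equation}
if $K_\eta/F$ ramifies at a finite prime not above $p$. Moreover, $a(\eta)\ne0$ implies $a(\alpha\eta)\ne0$ for $\alpha\in\Ob_+$ with $\alpha\equiv1\pmod8$.

A local condition $(\nf,R)$ consists of an integral ideal $\nf$ and a nonempty set $R\subseteq\Ob/\nf$ which omits $0$ and is stable under multiplication by squares of units. Restricting a form in $\MM_3(\cf,1)$ to the exponents in such a set gives a form in $\MM_3(\cf\nf^2,1)$ \cite[Lemma~2.5]{Ho}. In particular,
\[
f=\sum_{\eta\in\Ob_+\cap R}a(\eta)q^\eta\in\MM_3(4\nf^2,1).
\]
We assume from now on that $f\ne0$. Multiplying an exponent by a large totally positive prime element congruent to $1$ modulo $8\nf$ shows that $t_p<\infty$. By \eqref{eq:val}, $t_p\ge0$.

Let $\lf=\pi\Ob$ be a prime of odd norm $\ell$, with $\pi\in\Ob_+$. A series $\sum b(\xi)q^\xi$ with $\lf$-integral exponents is \emph{Eisenstein at $\lf$} if
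\begin{equation}\label{eq:hecke}
b(\pi^2\xi)+\Bigl(\frac{-\xi}{\lf}\Bigr)b(\xi)+\ell\,b(\xi/\pi^2)=(\ell+1)b(\xi)
\end{equation}
for all $\lf$-integral $\xi$. By \eqref{eq:local}, $f$ is Eisenstein at every such $\lf\nmid\nf$. Imposing local conditions at other primes preserves this property.

\section{Reduction modulo \texorpdfstring{$p$}{p}}\label{sec:modp}

Extend $v_p$ to a valuation $v$ of $\mathbb C$. A series is \emph{integral} if its coefficients have $v\ge0$. Congruences between integral series are taken modulo the maximal ideal of $v$.

The coefficients of any form lie in a finitely generated $\ZZ$-module. In even weight this is standard (see \cite{Sh75} and \cite[\S6]{Ra}), and the general case follows on multiplying by a power of $\theta$. So for $\phi\ne0$ the least valuation $v(\phi)$ of a coefficient exists. Fix a total order on $F$ which is compatible with addition and refines the order by trace. Let $\lambda(\phi)$ be the least exponent whose coefficient has valuation $v(\phi)$, and put $\nu(\phi)=\Tr\lambda(\phi)\ge0$. The functions $v$, $\lambda$ and $\nu$ are additive on products.

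\subsection{A Sturm bound on average}
The following lemma rests on Sturm's norm argument \cite{St}.

\begin{lemma}\label{lem:sturm}
For each $N$ there is $C(N)\ge1$, independent of $p$, with the following property. If $\phi\ne0$ has weight $k/2$ and level $NN'$, then the mean of $\nu(\phi|\gamma)$ over $\gamma\in\Gamma(NN')\backslash\Gamma(N)$ is at most $C(N)k$.
\end{lemma}

\begin{proof}
Taking the product of all conjugates of $\phi$ under $\Gamma[4,1]$, and using $\nu\ge0$, we reduce to showing $\nu(\phi)\ll_Fk$ for $\phi\in\MM_k(4,1)$.

Let $x_0=0$, and choose $x_1,\dots,x_g\in\Ob$ whose squares are linearly independent over $\QQ$. For a large fixed integer $n$, the series $\vartheta_i=\sum_{x\equiv x_i\,(n)}q^{x^2}$ have $\lambda(\vartheta_i)=x_i^2$ for every $p$. They are forms of weight $1/2$ and of a fixed level. For an integer $D\ge2$, there are $\gg D^{g+1}k^g$ monomials $\phi^j\prod\vartheta_i^{e_i}$ of weight $Dk/2$. The space of forms of this weight and level has dimension $O(D^gk^g)$ \cite{Fr}. So for some $D$ depending only on $F$, the monomials satisfy a linear relation.

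Among the terms of least valuation in this relation, two have the same $\lambda$. Their exponents $j$ differ, by the choice of the $x_i$. Hence $(j-j')\lambda(\phi)=\sum(e_i'-e_i)x_i^2$ with $j>j'$, and $\nu(\phi)\le Dk\max_i\Tr x_i^2$.
\end{proof}

\subsection{The \texorpdfstring{$q$}{q}-expansion principle}
For an elliptic modular form $\phi$ of integral weight and principal level $n$, Deligne and Rapoport \cite[VII, Corollaire~3.12]{DR} show that $v(\phi|\gamma)=v(\phi)$ whenever $\gamma\in\SL_2(\ZZ)$ is congruent to $1$ modulo the $p$-part of $n$. Restriction to a twisted diagonal, as in \cite[\S4]{Ho}, carries this over to $F$.

\begin{lemma}\label{lem:qexp}
If $\phi$ has level $NN'$ with $(N',pN)=1$, then $v(\phi|\gamma)=v(\phi)$ for all $\gamma\in\Gamma(N)$.
\end{lemma}

\begin{proof}
After multiplying by a power of $\theta$, we may assume that the weight is even. The quotient $\Gamma(N)/\Gamma(NN')\cong\SL_2(\Ob/N')$ is generated by translations and elements of $\SL_2(\ZZ)$. Translations preserve $v$, so let $\gamma\in\SL_2(\ZZ)\cap\Gamma(N)$.

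Consider the totally positive $y\in F\otimes\mathbb R$ such that, for each of $\phi$ and $\phi|\gamma$, the function $\Tr(y\xi)$ has a unique minimum on the exponents of least valuation. They form a nonempty open cone, so we can choose such a $y$ in $1+pNN'\Ob$. Then $\phi_y(z)=\phi(y_1z,\dots,y_gz)$ is an elliptic modular form of level $NN'\Norm(y)$ with $v(\phi_y)=v(\phi)$. The same holds for $\phi|\gamma$.

Choose $\gamma'=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\ZZ)$ congruent to $\gamma$ modulo $NN'$ and to $1$ modulo $\Norm(y)$. The matrix $\begin{psmallmatrix}a&by\\c/y&d\end{psmallmatrix}$ lies in $\SL_2(\Ob)$ and is congruent to $\gamma$ modulo $NN'$. Thus $\phi_y|\gamma'=(\phi|\gamma)_y$, and the elliptic case applies.
\end{proof}

\subsection{Extra translations}
The next lemma is a variant of the principle that a form modulo $p$ of level prime to $r$ cannot be a nonconstant series in $q^r$; compare \cite[II, Lemma~5.9]{Ma}.

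\begin{lemma}\label{lem:translation}
Let $\rf=\rho\Ob$ be a prime whose norm $r$ is prime to $pN$. Let $A$ and $\Phi$ be integral forms of even weights and level $N$, both $\not\equiv0$. If
\[
A(z+N/\rho)\Phi(z)\equiv A(z)\Phi(z+N/\rho),
\]
then $\lambda(A)=\lambda(\Phi)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group generated by $\Gamma(N)$ and $\tau(N/\rho)$. It lies in the principal congruence subgroup $\Lambda'$ of level $N$ in $\SL_2(\Ob[1/\rho])$. Its closure in $\SL_2(F_\rf)$ strictly contains the maximal subgroup $\SL_2(\Ob_\rf)$, so $\Lambda$ is dense. Since $\Lambda'\cap\SL_2(\Ob_\rf)=\Gamma(N)$, it follows that $\Lambda=\Lambda'$.

The group $\Lambda$ acts on the forms of even weight and of level $Nr^j$ for some $j$. By Lemma~\ref{lem:qexp}, it preserves $v$. The $\gamma\in\Lambda$ with $(A|\gamma)\Phi\equiv A(\Phi|\gamma)$ therefore form a subgroup. This subgroup contains the generators, so it contains $\tau(\beta)$ for all $\beta\in N\Ob[1/\rho]$.

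Comparing leading terms gives $e((\lambda(A)-\lambda(\Phi))\beta/2)\equiv1$ for all these $\beta$. The left side is a root of unity of order dividing a power of $r$, so it equals $1$. Thus $(\lambda(A)-\lambda(\Phi))N\rho^{-j}\in2\Diff^{-1}$ for all $j$, which proves the lemma.
\end{proof}

\section{The operator \texorpdfstring{$S_\pi$}{S}}\label{sec:S}

\subsection{A trace identity}
Let $\lf=\pi\Ob$ be a prime of norm $\ell$, with $\pi\in\Ob_+$ and $\lf\nmid M\cf\Diff$. Let $\phi=\sum b(\xi)q^\xi\in\MM_3(\cf,M)$ be Eisenstein at $\lf$. Put
\[
S_\pi\phi=\sum_{\xi\in(\pi M)^{-1}\Ob}\bigl(b(\pi^2\xi)-\ell\,b(\xi)\bigr)q^\xi.
\]
This is the form $(U_\pi-\ell V_\pi)\phi$ of \cite{Ho}, evaluated at $z/\pi$. By \eqref{eq:hecke}, its coefficient at $\xi$ is
\begin{equation}\label{eq:Scoef}
b(\pi^2\xi)\quad\text{if }\ord_\lf\xi=-1,\qquad
\Bigl(1-\Bigl(\frac{-\xi}{\lf}\Bigr)\Bigr)b(\xi)\quad\text{if }\ord_\lf\xi=0.
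\end{equation}
If $\ord_\lf\xi\ge2$, the coefficients at $\xi$ and $\xi/\pi^2$ agree. Consequently, \emph{$S_\pi\phi$ has no term $q^\xi$ such that $\lf$ splits in $K_\xi$.} If $\phi$ is Eisenstein at another prime, then so is $S_\pi\phi$.

The top row modulo $\lf$ identifies $\Gamma[\cf,\pi M]\backslash\Gamma[\cf,M]$ with $\PP^1(\Ob/\lf)$. Translations represent all the points except $(0:1)$. Let $\gamma_0$ represent that point, and write $[\psi]$ for the part of a series $\psi$ with $\lf$-integral exponents. The trace from $\MM_k(\cf,\pi M)$ to $\MM_k(\cf,M)$ is then
\begin{equation}\label{eq:trace}
\psi\longmapsto\ell[\psi]+\psi|\gamma_0.
\end{equation}

\begin{lemma}\label{lem:S}
The series $u=S_\pi\phi$ lies in $\MM_3(\cf,\pi M)$, and $u|\gamma_0=-\ell[u]$.
\end{lemma}

\begin{proof}
Rescaling by a square does not change the theta multiplier, so $\phi(z/\pi^2)\in\MM_3(\cf,\pi^2M)$. Its trace to $\MM_3(\cf,\pi M)$ is a sum over $\ell$ translations, and equals $\ell(u+\ell\phi)$. This proves the first assertion.

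Its trace to $\MM_3(\cf,M)$ is $\ell^2T(\pi^2)\phi$, where $T(\pi^2)$ is Shimura's Hecke operator. By \cite[Proposition~5.4]{Sh87}, applied to $\phi(M^2z)$, the coefficients of $T(\pi^2)\phi$ are given by the left side of \eqref{eq:hecke}. So this trace is $\ell^2(\ell+1)\phi$, which is also the trace of $\ell^2\phi$ from $\MM_3(\cf,\pi M)$. Hence $u$ has trace zero, and \eqref{eq:trace} gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:H}
Let $\phi,\phi'\in\MM_3(\cf,M)$ be Eisenstein at $\lf$, and put $u=S_\pi\phi$ and $u'=S_\pi\phi'$. Then
\[
H_\lf(\phi,\phi')=(\ell+1)[u][u']+\bigl[(u-[u])(u'-[u'])\bigr]
\]
belongs to $\MM_6(\cf,M)$.
\end{proposition}

\begin{proof}
By \eqref{eq:trace} and Lemma~\ref{lem:S}, the trace of $uu'$ is $\ell[uu']+\ell^2[u][u']$. This is $\ell H_\lf(\phi,\phi')$.
\end{proof}

\subsection{Production of a ramified index}
Write $\psi^*$ for the part of a series $\psi$ with exponents outside $\Ob$. The first assertion below is in the spirit of Bruinier's nonvanishing theorem \cite{Br}.

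\begin{lemma}\label{lem:ram}
Let $M=1$ and $N=D_F\Norm\cf$. Suppose that $\ell\ge7$ is a prime number, $\ell\nmid N$ and $p\nmid\ell(\ell+1)$. If $u=S_\pi\phi$ is integral and $u\not\equiv0$, then $u^*\not\equiv0$ and $\nu(u^*)\le4C(N)$.
\end{lemma}

\begin{proof}
The group $\Gamma(N)$ maps onto $\SL_2(\Ob/\lf)$, so we may take $\gamma_0\in\Gamma(N)$. By Lemma~\ref{lem:qexp}, the $\gamma\in\Gamma(N)$ with $u|\gamma\equiv u$ form a subgroup. It contains the matrices that are lower triangular modulo $\lf$. If $u^*\equiv0$, it also contains the translations, and so it is all of $\Gamma(N)$. Then $u\equiv u|\gamma_0=-\ell[u]\equiv-\ell u$, contrary to $p\nmid\ell+1$.

Since $\lf$ has degree one and $\lf\nmid\Diff$, the map $\xi\mapsto e(N\xi/2)$ is a faithful character of $\lf^{-1}/\Ob$. Its values remain distinct modulo $p$. For integers $x\not\equiv y\pmod\ell$, the reduction of $u|\tau(Nx)-u|\tau(Ny)$ therefore has the same support as that of $u^*$. An element $\gamma\in\Gamma(N)$ carries one such difference to another, unless it moves one of the two corresponding points of $\PP^1(\Ob/\lf)$ to $(0:1)$. The proportion of such $\gamma$ is at most $2/(\ell+1)\le1/4$. Lemma~\ref{lem:sturm} gives $\frac34\nu(u^*)\le3C(N)$.
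\end{proof}

\section{Linked indices}\label{sec:links}

\subsection{Auxiliary data}
A \emph{datum} for $p$ consists of the following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item A finite abelian extension $E/F$ containing the narrow Hilbert class field, and containing every $K_\eta$ with $\eta\in\Ob_+\cap R$ and $v_p(a(\eta))<t_p$.
\item Primes $\rf_1,\rf_2,\rf_3$ of degree one, split completely in $E$, whose norms $r_i$ are distinct and prime to $2pD_F\Norm\nf$.
\item Indices $\eta_1,\eta_2,\eta_3\in\Ob_+\cap R$ with $v_p(a(\eta_i))=t_p$ and $\ord_{\rf_j}\eta_i=\delta_{ij}$.
\end{enumerate}
Given a datum, put
\[
\cf_1=4\nf^2(\rf_1\rf_2\rf_3)^4,\qquad N_1=D_F\Norm\cf_1,\qquad\kappa=80\,C(N_1).
\]
A prime of $F$ is \emph{good} if it splits completely in $E$ and its norm is a prime number $n\ge7$ with $n\nmid N_1\Norm(\eta_1\eta_2\eta_3)$ and $p\nmid n(n+1)$. We fix a totally positive generator of each prime that splits completely in $E$.

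\begin{lemma}\label{lem:data}
One can choose a datum for every odd prime $p$ so that only finitely many data occur and the following holds. For all $x$ beyond a bound independent of $p$, at most $x/(8[E:F]\log x)$ primes with norm in $(x,2x]$ split completely in $E$ without being good.
\end{lemma}

\begin{proof}
First fix $p$. Let $E$ be generated by the narrow Hilbert class field, by $\zeta_p$, and by all quadratic extensions of $F$ unramified outside $2p\infty$. Then (a) holds. Let $\eta_0$ attain the minimum defining $t_p$, so that $K_{\eta_0}\not\subseteq E$. Choose large primes $\rf_i=\rho_i\Ob$ as in (b), inert in $K_{\eta_0}$ and prime to $\eta_0$. They satisfy $r_i\equiv1\pmod p$.

Let $\phi$ be the part of $p^{-t_p}f$ with exponents prime to both $\rf_j$, $j\ne i$. The form $S_{\rho_i}\phi$ has no terms whose field lies in $E$, so it is integral by (a). Its coefficient at $\eta_0$ is a unit by \eqref{eq:Scoef}. Lemma~\ref{lem:ram} gives a unit coefficient at some $\xi$ with $\ord_{\rf_i}\xi=-1$. Then $\eta_i=\rho_i^2\xi$ satisfies (c). For this datum, all but finitely many degree-one primes split in $E$ are good.

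The datum built for $p=3$ is also a datum for every large $p$. Indeed, $f$ is then $p$-integral and the $a(\eta_i)$ are $p$-units, so $t_p=0$. By the Brun--Titchmarsh inequality for $p\le\sqrt x$, and trivially otherwise, the number of primes $n\in(x,2x]$ with $p\mid n(n+1)$ is $O(x/(p\log x)+\sqrt x)$. There are $O(\sqrt x)$ primes of higher degree with norm at most $2x$. So this one datum serves for all $p$ beyond some bound. For each of the remaining primes we use its own datum.
\end{proof}

We fix these data. From now on, implied constants and lower bounds on parameters depend only on the datum, and may therefore be taken independent of $p$.

For large $Y$, let $P(Y)$ be the set of pairs $(\qf,\qf')$ of good primes such that $\qf$ is inert in $K_{\eta_1}$, $\qf'$ is inert in $K_{\eta_2}$, and
\[
Y/4<\Norm\qf'\le Y/2<\Norm\qf\le Y.
\]
The field $K_{\eta_i}$ ramifies at $\rf_i$, so it is not contained in $E$. Chebotarev's theorem and Lemma~\ref{lem:data} give
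\begin{equation}\label{eq:P}
\#P(Y)\gg(Y/\log Y)^2.
\end{equation}

\begin{definition}
Let $\lf=\pi\Ob$ be a good prime of norm greater than $\kappa^gY$, and let $(\qf,\qf')=(\mu\Ob,\mu'\Ob)\in P(Y)$. A \emph{link} for $(\qf,\qf')$ at $\lf$ is a pair of totally positive $\xi,\xi'\in F$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item the denominators of $\xi$ and $\xi'$ are exactly $\lf\qf$ and $\lf\qf'$;
\item $\xi+\xi'$ is $\lf$-integral and has trace at most $\kappa$;
\item each of $\eta=\pi^2\mu^2\xi$ and $\eta=\pi^2\mu'^2\xi'$ lies in $R$ and has $v_p(a(\eta))=t_p$.
\end{enumerate}
\end{definition}

\subsection{Production of a link}\label{ss:production}
Let $\Xi$ be the finite set of totally positive $\xi\in F$ with trace at most $\kappa$ and with denominator of norm at most $Y$. Its elements are units at every prime of norm greater than $\kappa^gY$. Put $L=E(\sqrt{-\xi}:\xi\in\Xi)$, an abelian extension of $F$. For $s\in\Gal(L/E)$ put $\varepsilon_s(\xi)=s(\sqrt{-\xi})/\sqrt{-\xi}$.

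Let $\iota_i\in\Gal(L/E)$ generate the inertia group at $\rf_i$. Then $\iota_i^2=1$ and $\varepsilon_{\iota_i}(\xi)=(-1)^{\ord_{\rf_i}\xi}$. For $i=1,2$, let $s_i$ be either $\iota_i$ or $\iota_i\iota_3$. This freedom will be used only to handle a possible Siegel zero.

\begin{proposition}\label{prop:link}
Let $(\qf,\qf')\in P(Y)$ and $s\in\Gal(L/E)$. For $j,k\in\{0,1\}$, let $\lf_{jk}$ be a good prime of norm $\ell_{jk}>\kappa^gY$ with Frobenius $ss_1^js_2^k$ in $L$. Then $(\qf,\qf')$ has a link at one of the $\lf_{jk}$.
\end{proposition}

\begin{proof}
Suppose not. Write $\qf=\mu\Ob$ and $\qf'=\mu'\Ob$, with norms $m$ and $m'$. Put $\cf_0=\cf_1\rf_2^{-4}$ and $N_0=N_1/r_2^4$. We write $\equiv_\kappa$ for congruence at the exponents of trace at most $\kappa$.

\emph{The two forms.} Let $f_1$ and $f_2$ be the parts of $p^{-t_p}f$ where $(\ord_{\rf_1}\eta,\ord_{\rf_3}\eta)$ equals $(1,0)$ and $(0,0)$, respectively. Both lie in $\MM_3(\cf_0,1)$. Let $f_3\in\MM_3(\cf_1,1)$ be the part of $f_2$ where $\ord_{\rf_2}\eta=1$. Put
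\[
\phi=S_\mu f_1=\sum b(\xi)q^\xi,\qquad\phi'=S_{\mu'}f_2=\sum b'(\xi')q^{\xi'}.
\]
These forms are integral by (a), and $S_{\mu'}f_3$ is the part of $\phi'$ where $\ord_{\rf_2}\xi'=1$. By \eqref{eq:Scoef}, $\phi$ has a unit coefficient at $\eta_1$, and $S_{\mu'}f_3$ has one at $\eta_2$. Lemma~\ref{lem:ram} shows that each of $\phi^*$ and $(S_{\mu'}f_3)^*$ has a unit coefficient at an exponent of trace at most $4C(N_1)$. The same is then true of the finite sum
\[
B=\sum_{\substack{\xi'\notin\Ob,\ \Tr\xi'\le\kappa\\ \ord_{\rf_2}\xi'\ \mathrm{odd}}}\varepsilon_s(\xi')b'(\xi')q^{\xi'}.
\]

\emph{Combining the four primes.} By Proposition~\ref{prop:H},
\[
H_{jk}=(\ell_{jk}+1)^{-1}H_{\lf_{jk}}(\phi,\phi')
\]
is an integral form in $\MM_6(\cf_0,\mu\mu')$. Write $\psi^{**}$ for the part of a series $\psi$ whose exponents have valuation $-1$ at both $\qf$ and $\qf'$. A unit coefficient of the second term of $H_{\lf_{jk}}(\phi,\phi')$, at such an exponent of trace at most $\kappa$, would give a link by \eqref{eq:Scoef}. Only the first term remains, so
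\[
H_{jk}^{**}\equiv_\kappa\sum_{\xi,\xi'\in\Xi\setminus\Ob}(1-\varepsilon(\xi))(1-\varepsilon(\xi'))\,b(\xi)b'(\xi')q^{\xi+\xi'},\qquad\varepsilon=\varepsilon_{ss_1^js_2^k}.
\]
Changing $j$ reverses $\varepsilon(\xi)$ and preserves $\varepsilon(\xi')$. Changing $k$ multiplies $\varepsilon(\xi')$ by $(-1)^{\ord_{\rf_2}\xi'}$. Hence $G=\frac14\sum_{j,k}(-1)^{k+1}H_{jk}$ satisfies
\begin{equation}\label{eq:G}
G^{**}\equiv_\kappa\phi^*B.
\end{equation}
The levels of $G$ and $\phi$ are prime to $\rf_2$, while every exponent of $B$ is divisible by $\rf_2$. We show that this is impossible.

\emph{Removing the cutoff.} Put $\sigma_x=\tau(N_1m'x)$ and $\sigma'_x=\tau(N_1mx)$. For $\mathbf x=(x,y,x',y')\in\ZZ^4$ with $x\not\equiv y\pmod m$ and $x'\not\equiv y'\pmod{m'}$, put
\[
G_{\mathbf x}=G|(\sigma_x-\sigma_y)(\sigma'_{x'}-\sigma'_{y'}),\quad
\phi_{\mathbf x}=\phi|(\sigma_x-\sigma_y),\quad
B_{\mathbf x}=B|(\sigma'_{x'}-\sigma'_{y'}).
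\]
As in Lemma~\ref{lem:ram}, $\sigma_x-\sigma_y$ kills the terms with $\qf$-integral exponent and multiplies the others by units. The same holds at $\qf'$ for the second difference. Thus \eqref{eq:G} gives $G_{\mathbf x}\equiv_\kappa\phi_{\mathbf x}B_{\mathbf x}$. Since $8C(N_1)\le\kappa$, we obtain
\begin{equation}\label{eq:lead}
G_{\mathbf x}\not\equiv0,\qquad\phi_{\mathbf x}\not\equiv0,\qquad
\lambda(G_{\mathbf x})-\lambda(\phi_{\mathbf x})=\lambda(B)\ne0.
\end{equation}

The forms $G_{\mathbf x}$ and $\phi_{\mathbf x}$ have level $N=N_0mm'$. Put $\beta=N/\rho_2$, where $\rf_2=\rho_2\Ob$, and
\[
W_{\mathbf x}(z)=G_{\mathbf x}(z+\beta)^4\phi_{\mathbf x}(z)^4-G_{\mathbf x}(z)^4\phi_{\mathbf x}(z+\beta)^4.
\]
As $B_{\mathbf x}(z+\beta)=B_{\mathbf x}(z)$, we have $W_{\mathbf x}\equiv_\kappa0$ for every $\mathbf x$.

For $\gamma\in\Gamma(N_1)$, the matrix $\tau(\beta)\gamma\tau(-\beta)$ lies in $\SL_2(\Ob)$ and is congruent to $\gamma$ modulo $N$. So $W_{\mathbf x}|\gamma$ is given by the same expression in $G_{\mathbf x}|\gamma$ and $\phi_{\mathbf x}|\gamma$. In particular, $W_{\mathbf x}$ is a form of weight $18$ and level $N_1mm'$.

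The cosets $\Gamma[\cf_0,\mu\mu']\backslash\Gamma[\cf_0,1]$ form $\PP^1(\FF_m)\times\PP^1(\FF_{m'})$, and $\mathbf x$ selects two points in each factor. Unless $\gamma$ moves one of these four points to $(0:1)$, we have $W_{\mathbf x}|\gamma=W_{\mathbf y}$ for another tuple $\mathbf y$. The exceptional $\gamma$ have proportion at most $2/(m+1)+2/(m'+1)\le1/2$. If $W_{\mathbf x}\not\equiv0$, Lemma~\ref{lem:qexp} gives $W_{\mathbf y}\not\equiv0$, and hence $\nu(W_{\mathbf y})>\kappa$. Lemma~\ref{lem:sturm} then gives $\kappa/2\le36C(N_1)$, which is false.

Therefore $W_{\mathbf x}\equiv0$. Lemma~\ref{lem:translation}, applied to $G_{\mathbf x}^4$ and $\phi_{\mathbf x}^4$, gives $\lambda(G_{\mathbf x})=\lambda(\phi_{\mathbf x})$. This contradicts \eqref{eq:lead}.
\end{proof}

\subsection{The multiplicity of a pair of fields}

\begin{lemma}\label{lem:mult}
Let $Y$ be large, and fix $\lf$ and two extensions $K,K'$ of $F$. At most $144$ pairs in $P(Y)$ have a link $(\xi,\xi')$ at $\lf$ with $K_\xi=K$ and $K_{\xi'}=K'$.
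\end{lemma}

\begin{proof}
Fix one such link $(\xi,\xi')$, for $(\qf,\qf')$, and put $\zeta=\xi+\xi'$. Among the primes of norm greater than $Y/4$, let $\mathcal A$ consist of those where $\zeta$ is not a unit, and let $\mathcal B$ consist of those where $\xi\xi'$ has odd valuation. The denominator of $\zeta$ is $\qf\qf'$, and $\Norm(\zeta\qf\qf')\le\kappa^gY^2$. So $\qf,\qf'\in\mathcal A$ and $\#\mathcal A\le4$.

Any link with the same fields, say for $(\pf,\pf')$, has the form $(x^2\xi,y^2\xi')$, where $x,y\in F^\times$ are units at $\lf$. Its sum is $x^2\zeta+(y^2-x^2)\xi'$. This is $\lf$-integral, so $x^2\equiv y^2\pmod\lf$. Changing the sign of $y$, we may assume that $x\equiv y\pmod\lf$.

If $x=y$, then $x^2\zeta$ has valuation $-1$ at $\pf$ and $\pf'$. Hence $\pf,\pf'\in\mathcal A$.

If $x\ne y$, put $\delta=\xi\xi'(x-y)^2$ and $\fa=\pf\pf'\qf\qf'$. The conjugates of $\delta$ lie in $(0,4\kappa^2]$, and $\delta$ is integral at $\lf$ because $x\equiv y$. At any other prime, its valuation is at least the smaller of those of $(x^2\xi)\xi'$ and $\xi(y^2\xi')$. Hence $\delta\fa^2$ is an integral ideal of norm at most $(4\kappa^2)^gY^8$. Every prime in $\mathcal B$ divides it, so $\#\mathcal B\le8$.

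In this second case we claim that $\pf\in\mathcal A\cup\mathcal B$. The valuation $\ord_\pf\xi$ is odd. If $\ord_\pf\xi'$ is even, then $\pf\in\mathcal B$. If it is odd, then either $\pf\in\{\qf,\qf'\}$ or both valuations are positive, and so $\pf\in\mathcal A$. The same argument applies to $\pf'$.

Thus all the primes that occur lie in one set of at most $12$ elements.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Counting in a dyadic interval}
We use the theorem of Thorner and Zaman \cite[Theorem~1.4]{TZ} in the following form. Let $L/F$ be abelian, and let $Q\ge2$ bound the norms of the conductors of its characters. If $\log x/\log Q\to\infty$, then the number of primes of norm at most $x$ with Frobenius $s$ is
\begin{equation}\label{eq:TZ}
\frac{1+o(1)}{[L:F]}\bigl(\Li(x)-\chi_1(s)\Li(x^{\beta_1})\bigr),
\end{equation}
uniformly in $L$ and $s$. Here $\chi_1$ is the real character of $\Gal(L/F)$ with a Siegel zero $\beta_1$. If there is none, the second term is omitted and we put $\chi_1=1$.

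For a prime $\lf$, let $\mathcal K(\lf,Y)$ be the set of fields $K=K_\eta$, with $\eta\in\Ob_+\cap R$, which ramify at $\lf$ and satisfy
\[
v_p(h^-(K/F))\le t_p,\qquad\Norm D(K/F)\le(4\kappa)^g(Y\Norm\lf)^2.
\]

\begin{proposition}\label{prop:dyadic}
There is $Y_0$ such that, whenever $Y_0\le Y\le\sqrt{\log x}$,
\[
\sum_{x<\Norm\lf\le2x}\#\mathcal K(\lf,Y)\gg\frac{x}{\log x}\cdot\frac{Y}{\log Y}.
\]
\end{proposition}

\begin{proof}
Let $L$ be as in \S\ref{ss:production}. Each character of $\Gal(L/F)$ is the product of a character of $\Gal(E/F)$ and a quadratic character unramified at all primes of norm greater than $\kappa^gY$. So we may take $\log Q\ll Y$, and \eqref{eq:TZ} applies.

Neither $L$ nor $\kappa$ depends on the numbering of the three pairs $(\rf_i,\eta_i)$. If $\chi_1(\iota_i)=-1$ for some $i$, renumber so that $\chi_1(\iota_3)=-1$. In all cases we can then choose $s_1$ and $s_2$ in the kernel of $\chi_1$. By \eqref{eq:TZ}, the number of primes with norm in $(x,2x]$ and Frobenius $s$ is constant on each coset of $\langle s_1,s_2\rangle$, up to an error $o(x/([L:F]\log x))$.

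Fix a pair in $P(Y)$. By Proposition~\ref{prop:link}, each coset of $\langle s_1,s_2\rangle$ in $\Gal(L/E)$ contains an element $s$ such that the pair has a link at every good prime with norm in $(x,2x]$ and Frobenius $s$. The cosets have at most four elements. By Lemma~\ref{lem:data}, the pair therefore has a link at no fewer than
\[
\Bigl(\frac14-\frac18+o(1)\Bigr)\frac{x}{[E:F]\log x}
\]
primes with norm in $(x,2x]$. If $n(\lf)$ denotes the number of pairs with a link at $\lf$, it follows that $\sum_\lf n(\lf)\gg\#P(Y)\,x/\log x$.

Both fields of a link lie in $\mathcal K(\lf,Y)$. Indeed, each index $\eta$ in (iii) has $\ord_\lf\eta=1$ and $\Norm\eta\le\kappa^g(Y\Norm\lf)^2$. The discriminant $D(K_\eta/F)$ divides $4\eta$, and \eqref{eq:val} applies since $\lf\nmid p$. Lemma~\ref{lem:mult} now gives
\[
\#\mathcal K(\lf,Y)\ge\frac{\sqrt{n(\lf)}}{12}\ge\frac{n(\lf)}{12\sqrt{\#P(Y)}}.
\]
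Sum over $\lf$ and use \eqref{eq:P}.
\end{proof}

\subsection{Proof of the Main Theorem}
We saw in \S\ref{ss:eis} that $0\le t_p<\infty$. Let $X$ be large, and define $Z$ by $(4\kappa)^g(2Z)^2=X/2$. Apply Proposition~\ref{prop:dyadic} with
\[
Y=2^j,\qquad x=Z/2^j,\qquad Y_0\le2^j\le(\log Z)^{1/3}.
\]
The intervals $(x,2x]$ are disjoint, and every field obtained is counted by $N_{p,t_p}(X)$. All the primes $\lf$ involved have norm greater than $X^{1/3}$, so such a field ramifies at no more than two of them. Therefore
\[
N_{p,t_p}(X)\gg\frac{Z}{\log Z}\sum_{Y_0\le2^j\le(\log Z)^{1/3}}\frac1j
\gg\frac{\sqrt X}{\log X}\log\log\log X.
\]
The constants and the threshold depend only on the datum. By Lemma~\ref{lem:data}, they can be chosen independently of $p$. \qed

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
Take $F=\QQ$, $\nf=2\ZZ$ and $R=\{1\}$. Each of $11$ and $19$ is a sum of three squares in $24$ ways, so $a(11)=a(19)=2$. At least one of the two fields ramifies outside $2p$. Hence $t_p=0$ for every odd $p$.
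\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The field $K_0$ is not contained in the Hilbert class field of $F$. So every ideal class of $F$ contains a prime $\pf\nmid2p$ that splits in $K_0$. Choose the class so that the order $\Ob+\pf\Ob_{K_0}$ is free over $\Ob$. This order is then $\Ob[\omega]$ for some $\omega$; let $-\eta$ be the discriminant of $\omega$.

We have $K_\eta=K_0$ and $\eta\Ob=\pf^2D(K_0/F)$, and $-\eta$ is a square modulo $4$. The formula in \cite[\S2.2]{Ho} gives $b_{\mathbf G}(\eta)=\Norm\pf$. Since $K_0\ne F(\zeta_p)$, it follows from \eqref{eq:coef} that $v_p(a(\eta))=v_p(h^-(K_0/F))$.

We may assume that $\Sigma$ is nonempty. Let $\nf$ be a high power of the product of its primes, and let $R$ consist of the multiples of $\eta$ by squares of units modulo $\nf$. Every index in $R$ defines a field with the same completions as $K_0$ at $\Sigma$, and $t_p\le v_p(h^-(K_0/F))$. Apply the Main Theorem with $\mathcal E=\mathbf G$.
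\end{proof}

Finally, the counting results \cite[Theorems~1.1, 1.2, 6.1 and~7.1]{Ho} are all deduced from a witness that is a $p$-unit, and such a witness gives $t_p=0$. Each of them therefore holds with the extra factor $\log\log\log X$, after a change of constant. This covers the more than $20{,}000$ real quadratic fields treated there for every odd $p$, the cyclic fields of prime-power degree, and the quadratic twists with trivial Selmer group.

\end{document}
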